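\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\VVV}{{\mathcal V}}
\newcommand{\XXX}{{\mathcal X}}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\GGG}{{\mathcal G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}

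\title[Theta-characteristics and Murphy's law]
{Theta-characteristics: regular surfaces, half-canonical curves and Murphy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The loci $\MMM_g^r\subset\MMM_g$ of complex curves carrying a
theta-characteristic with $r+1$ sections satisfy Murphy's law: up to smooth
parameters, every singularity defined over $\QQ$ occurs on one of them.
The corresponding loci $\SSS_g^r$ of spin curves satisfy Murphy's law over
$\ZZ$. In particular, there are components of any multiplicity, and
theta-characteristics in characteristic $p$ that lose sections on every lifting
to characteristic $0$. The reason is a global one: the moduli stack of regular
surfaces with a sufficiently ample polarization carries a vector bundle, a dense
open part of which is open in $\SSS_g^r$.
\end{abstract}

\maketitle

\section*{Introduction}

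The subject of this paper is the local structure of the loci of curves with a
large theta-characteristic. Let $\SSS_g^r$ be the locus of pairs $(C,\theta)$,
where $C$ is a smooth curve of genus $g$, $\theta^2\simeq\omega_C$ and
$h^0(\theta)=r+1$. Let $\MMM_g^r\subset\MMM_g$ be the locus of curves having a
theta-characteristic with $h^0\geq r+1$ and $h^0\equiv r+1\bmod 2$. We determine
which singularities these spaces can have.

By Mumford \cite{M} and Harris \cite{H}, they are degeneracy loci of
skew-symmetric matrices, and so have codimension at most $\frac12r(r+1)$.
Teixidor \cite{T} showed that this is the exact codimension for $r\leq3$, apart
from a few low genera. Nagaraj \cite{N} described the tangent space by a Gaussian
map. Farkas \cite{F}, for a list of values of $r$, and Benzo \cite{B}, for all
$r$, constructed components of the expected codimension whenever
$g\geq\binom{r+2}{2}$. These results leave open whether the skew-symmetric
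structure puts any restriction on the singularities in general, for instance
whether $\SSS_g^r$ is always generically reduced.

For arbitrary linear series there is no restriction. Vakil \cite{V} proved that
every singularity of finite type over $\ZZ$ appears, up to smooth parameters, on
the moduli of surfaces of general type; he calls this property Murphy's law. He
then passed to curves with a linear series by a theorem of Fantechi and Pardini
\cite{FP}, which compares the Hilbert scheme of a regular surface $X$ with that
of its sections by hypersurfaces of large degree. There $X$ is cut out by the
equations of low degree of the curve. The hyperplane series of such a curve is
far from being half-canonical.

We show here that Murphy's law holds for $\SSS_g^r$ and for $\MMM_g^r$, both for
even and for odd theta-characteristics (Theorem \ref{murphy}). We use Vakil's
surfaces, and the plan of comparing a surface with a curve on it is that of
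\cite{FP}. If $X$ is embedded by $L$, the half-canonical curves on it that we use
are the members $C$ of $|2L-K_X|$. They lie on more quadrics than $X$ does as
soon as $p_g(X)>0$, so the degrees of the equations no longer single out $X$. We
prove nevertheless that $C$ determines $X$ when $L$ is sufficiently ample, and
that every deformation of $C$ in $\PP^r$ lies on a unique deformation of $X$.
This gives an open immersion into $\SSS_g^r$ (Theorem \ref{open}). For K3
surfaces, the problem of recovering $X$ from $C$ was studied earlier by means of
Gaussian maps, see \cite{CLM}.

The passage to $\MMM_g^r$ requires control of all the other
theta-characteristics of $C$, each of which might contribute a branch. We show
that for general $C$, those which do not come from $X$ have too few sections.

Our examples have large $r$, and $g/r$ is close to $4$. We make no claim about
the range $3g-3\geq\frac12r(r+1)$, where the expected dimension is non-negative.

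In Section 1, we fix the scheme structures and introduce a class of embedded
surfaces, which contains all the high Veronese embeddings of regular surfaces.
Section 2 contains the construction of the open immersion. In Section 3, we bound
the remaining theta-characteristics by combining monodromy with a degeneration of
$C$ to a union of many curves. Murphy's law and its consequences are deduced in
Section 4.

\section{Generalities and admissible surfaces}

We define $\SSS_g^r$ as a stack over $\ZZ$. Its objects over a scheme $T$ are the
triples $(f:\CCC\to T,\theta,\iota)$, where $f$ is a smooth proper curve of genus
$g$, $\theta$ is a line bundle such that $R^1f_*\theta$ is locally free of rank
$r+1$, and $\iota:\theta^2\to\omega_{\CCC/T}$ is an isomorphism. Away from
characteristic $2$ this is the usual structure. Near a spin curve with
$h^0(\theta)=r+1$, the cohomology of $\theta$ is computed by a skew-symmetric
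matrix of size $r+1$, and $\SSS_g^r$ is defined by its entries.

We consider $\MMM_g^r$ only over $\CC$, and only near curves $C$ all of whose
theta-characteristics have $h^0\leq r+1$. Each $\theta$ extends uniquely over the
Kuranishi space $B$ of $C$. If $h^0(\theta)=r+1$, the germ of $\SSS_g^r$ at
$(C,\theta)$ is thus a closed subgerm $B_\theta\subset B$. The germ of the stack
$\MMM_g^r$ at $C$ is the scheme-theoretic union of the $B_\theta$.

Let $X\subset\PP^r$ be a smooth connected surface over an algebraically closed
field of any characteristic. Denote by $L$ the hyperplane bundle, by $K$ the
canonical bundle and by $\NNN$ the normal bundle. We use additive and
multiplicative notation for line bundles interchangeably, and put
$$D=2L-K.$$
We call $X$ {\em admissible} if the following conditions hold:

\smallskip
(a) $X$ is non-degenerate, and $H^1(\PP^r,\III_X(j))=H^1(X,jL)=0$ for all
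$j\in\ZZ$;

(b) $\III_X(2)$ is globally generated;

(c) $D$ is very ample, $H^1(X,D)=0$ and $L\cdot L>K\cdot L$;

(d) $H^1(X,\NNN^\vee(2))=H^2(X,\NNN^\vee(2))=0$;

(e) the vector bundle $\NNN^\vee(2)\otimes K^{-1}$ is ample.
\smallskip

Admissibility is an open condition in smooth projective families. Indeed, on a
Noetherian base only finitely many $j$ have to be checked in (a). The vanishing
of $H^1(\III_X(2))$ allows one to extend the quadrics in (b) to nearby fibers.
The rest follows from semicontinuity and from the openness of (very) ampleness.

\begin{lemma}\label{exist}
Let $X$ be a smooth projective surface with $H^1(\OOO_X)=0$, and $A$ a very ample
line bundle. Then the embedding of $X$ by the complete linear system of $L=aA$ is
admissible for all $a\gg0$.
\end{lemma}

\begin{proof}
The vanishing of $H^1(X,jL)$ for $j\neq0$ follows from Serre vanishing and
duality. The maps $S^nH^0(A)\to H^0(nA)$ are onto for $n\gg0$, which gives the
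rest of (a). For $a\gg0$, the surface embedded by $A$ is cut out by forms of
degree $a$. Its image in $\PP^r$ is then a scheme-theoretic linear section of a
Veronese variety, whence (b). Condition (c) is clear.

Let $V=H^0(L)$, and let $J$ be the bundle of first order principal parts of $L$.
The evaluation map $V\otimes\OOO_X\to J$ is surjective with kernel
$\NNN^\vee(1)$. So, for a line bundle $M$ independent of $a$, we have an exact
triple
\begin{equation}\label{jets}
0\longrightarrow\NNN^\vee(2)\otimes M\longrightarrow V\otimes L\otimes M
\longrightarrow J\otimes L\otimes M\longrightarrow0.
\end{equation}
Let $\III$ be the ideal of the diagonal in $X\times X$. Then
$$
H^i(X,J\otimes L\otimes M)=
H^i\big(X\times X,\ p_1^*M\otimes(\OOO/\III^2)\otimes(A\boxtimes A)^a\big),
$$
and on global sections the right hand map of (\ref{jets}) is the restriction from
$X\times X$ to the subscheme defined by $\III^2$. Apply Serre vanishing to the
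sheaves $p_1^*M\otimes\III^2$ and $p_1^*M\otimes(\OOO/\III^2)$. For $a\gg0$, the
restriction is onto and $H^1(J\otimes L\otimes M)=0$. As $L\otimes M$ has no
higher cohomology either, we obtain
\begin{equation}\label{vanish}
H^1(\NNN^\vee(2)\otimes M)=H^2(\NNN^\vee(2)\otimes M)=0\qquad(a\gg0).
\end{equation}

The case $M=\OOO_X$ is (d). The cases $M=-K-2A$ and $M=-K-3A$ show that
$\NNN^\vee(2)\otimes K^{-1}\otimes A^{-1}$ is $0$-regular with respect to $A$. It
is therefore globally generated, and (e) follows.
\end{proof}

\begin{lemma}\label{curve}
Let $X$ be admissible and $C\in|D|$ smooth. Then $C$ is connected,
non-degenerate and projectively normal, and $\theta=L|_C$ is a
theta-characteristic with $h^0(\theta)=r+1$. The genus of $C$ is
$g=2L\cdot L-K\cdot L+1$.
\end{lemma}

\begin{proof}
By adjunction, $\omega_C\simeq(K+D)|_C=2L|_C$. We have
$\III_{C,X}(j)\simeq K+(j-2)L$. The group $H^1$ of this line bundle is dual to
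$H^1(X,(2-j)L)=0$, and for $j=1$ it has no sections by (c). Together with (a),
this proves the lemma.
\end{proof}

\begin{remark}
The same computation for $j=2$ gives
$H^0(\III_C(2))/H^0(\III_X(2))\simeq H^0(K)$. So, when $K$ is very ample, the
quadrics through $C$ cut out $C$ itself, and not $X$.
\end{remark}

\section{A half-canonical curve determines its surface}

Fix $r$ and the three numbers $L\cdot L$, $K\cdot L$, $K\cdot K$. Let
$H\subset\Hilb(\PP^r_\ZZ)$ be the open subscheme of admissible surfaces with
these invariants. Since $H^1(X,D)=0$, the spaces $H^0(X,D)$ form a vector bundle
on $H$. Let $\widetilde F$ be the open subset of its total space consisting of
the pairs $(X,s)$ for which $C=\{s=0\}$ is a smooth curve. Then
$F=\widetilde F/{\mathbb G}_m$ parametrizes the flags $C\subset X$ with $C$ a
smooth member of $|D|$. Both schemes are smooth over $H$, and surject onto it by
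Bertini's theorem. Consider the forgetful map
$$
q:F\longrightarrow\Hilb(\PP^r_\ZZ),\qquad(C\subset X)\longmapsto C.
$$

\begin{proposition}\label{etale}
The morphism $q$ is \'etale.
\end{proposition}

\begin{proof}
We check the infinitesimal criterion. Let $R'\to R=R'/(t)$ be a small extension
of Artin local rings. Let $\CCC\subset\XXX$ be an $R$-point of $F$ with closed
fiber $C\subset X$, and let $\CCC'\subset\PP^r_{R'}$ be a flat lifting of $\CCC$.
We first show that $\XXX$ has exactly one flat lifting $\XXX'$ containing
$\CCC'$.

Locally, $\XXX$ is defined by a regular sequence $f_1,\dots,f_{r-2}$ in the ideal
of $\CCC$. Lift the $f_i$ to elements $f_i'$ of the ideal of $\CCC'$. They define
a flat local lifting of $\XXX$ containing $\CCC'$. All the flat local liftings
are given by equations $f_i'+th_i$. They form a torsor under
$\NNN={\mathcal H}om(\III_X,\OOO_X)$, the section corresponding to $(h_i)$ being
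$f_i\mapsto h_i|_X$. By the flatness of $\CCC'$, the element $th_i$ lies in the
ideal of $\CCC'$ if and only if $h_i$ vanishes on $C$. Hence the local liftings
that contain $\CCC'$ form a torsor under $\NNN(-C)$.

As $K+C=2L$, Serre duality gives
$$
H^i(X,\NNN(-C))\simeq H^{2-i}(X,\NNN^\vee(2))^\vee.
$$
By (d), this is zero for $i=0,1$. So the torsor has a unique global section
$\XXX'$.

Finally, $\CCC'$ is a relative Cartier divisor on $\XXX'$. The line bundles
$\OOO(\CCC')$ and $\OOO(2)\otimes\omega_{\XXX'/R'}^{-1}$ both lift $D$, so they
are isomorphic because $H^1(\OOO_X)=0$. Thus $\CCC'\subset\XXX'$ is an
$R'$-point of $F$.
\end{proof}

\begin{proposition}\label{inj}
The morphism $q$ is injective on geometric points.
\end{proposition}

\begin{proof}
Let $C\subset X$ and $C\subset X'$ be two points of $F$ with the same curve. The
conormal bundle of $C$ in $X'$ is $K_{X'}(-2)|_C$. By restricting the equations
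of $X$ to $X'$, we get a map from $\NNN_X^\vee|_C$ to this line bundle. After a
twist, it becomes
$$
\big(\NNN_X^\vee(2)\otimes K_X^{-1}\big)\big|_C\longrightarrow
K_{X'}|_C\otimes K_X^{-1}|_C.
$$
The source is ample by (e). The target has degree $0$, since $K_X$ and $K_{X'}$
both have degree $2K\cdot L-K\cdot K$ on $C$. Hence the map is zero. In other
words, every local equation of $X$ restricts on $X'$ to a section of
$\OOO_{X'}(-2C)$.

A quadric containing $X$ therefore gives a section of $2L-2C$ on $X'$. But
$$
(2L-2C)\cdot L=2(K\cdot L-L\cdot L)<0,
$$
so this section is zero. By (b), we obtain $X'\subset X$, and so $X'=X$.
\end{proof}

Let $\PPP=[H/GL(r+1)]$. This is an open substack of the stack of all polarized
surfaces $(X,L)$, for a point of $H$ is such a pair together with a basis of
$H^0(L)$. Likewise, $\VVV=[\widetilde F/GL(r+1)]$ is the stack of triples
$(X,L,s)$. It is open in a vector bundle over $\PPP$ and dense in every fiber.
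The section $s$ determines the adjunction isomorphism
$\iota_s:L^2|_C\to\omega_C$.

\begin{theorem}\label{open}
The morphism $q$ is an open immersion, and so is the morphism
$$
\VVV\longrightarrow\SSS_g^r,\qquad(X,L,s)\longmapsto(C,L|_C,\iota_s).
$$
\end{theorem}

\begin{proof}
An \'etale morphism that is injective on geometric points is an open immersion.
So $q$ identifies $F$ with an open subscheme $U$ of the Hilbert scheme.

Let $f$ be the universal curve over $U$. By Lemma \ref{curve}, the coordinates of
$\PP^r$ give a basis of $H^0(\OOO_C(1))$ on every fiber. By cohomology and base
change, $R^1f_*\OOO(1)$ is locally free of rank $r+1$. Hence the second morphism
is well defined.

Over the open substack of $\SSS_g^r$ where $\theta$ is very ample, consider the
$GL(r+1)$-torsor of bases of $f_*\theta$. It parametrizes the smooth
non-degenerate linearly normal curves $C\subset\PP^r$ of genus $g$ together with
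an isomorphism $\iota:\OOO_C(2)\to\omega_C$. Let $\widetilde U$ be its open
subset where $C\in U$. The isomorphisms $\iota_s$ exist locally on $U$, so
$\widetilde U\to U$ is a ${\mathbb G}_m$-torsor. The map $s\mapsto\iota_s$
identifies it with $\widetilde F\to F$, equivariantly for $GL(r+1)$. Passing to
quotients, we obtain the result.
\end{proof}

\section{The other theta-characteristics}

In this section the ground field is $\CC$. Fix a smooth projective surface $X$
with $H^1(\OOO_X)=0$ and a very ample line bundle $A$, and put $L=aA$ with
$a\gg0$. The constants in $O(\cdot)$ depend only on $X$ and $A$. By
Riemann--Roch,
\begin{equation}\label{sizes}
g=2a^2A\cdot A+O(a),\qquad r+1=\tfrac14g+O(a).
\end{equation}
We start with a bound on reducible curves.

\begin{lemma}\label{nodal}
Let $Z$ be a nodal curve, possibly disconnected, with $\mu$ nodes and smooth
components $C_1,\dots,C_m$. Assume that every component has genus at most $c$ and
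that any two components meet in at most $c$ points. If $\theta$ is a line bundle
with $\theta^2\simeq\omega_Z$, then
$$
h^0(Z,\theta)\leq\tfrac14\mu+cm+cm^{3/2}.
$$
\end{lemma}

\begin{proof}
Let $n_{ij}=\#(C_i\cap C_j)$ for $j\neq i$, and $v_i=\sum_jn_{ij}$. Then
$\deg\theta|_{C_i}=g(C_i)-1+v_i/2$. Order the components in any way, and let
$w_i$ be the number of points in which $C_i$ meets the earlier ones. A section
vanishing on the earlier components vanishes at these points of $C_i$. A line
bundle of degree $n$ on $C_i$ has at most $(n+1)_+=\max(n+1,0)$ sections, so
$$
h^0(Z,\theta)\leq cm+\sum_i(v_i/2-w_i)_+.
$$

Now order the components by independent random numbers $t_i$, uniform in $[0,1]$.
For fixed $t_i$, the variable $w_i$ has mean $t_iv_i$ and variance at most
$\sum_jn_{ij}^2\leq c^2m$. Hence the expectation of $(v_i/2-w_i)_+$ is at most
$$
v_i\int_0^1(\tfrac12-t)_+\,dt+c\sqrt m=\tfrac18v_i+c\sqrt m.
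$$
As $\sum v_i=2\mu$, some ordering gives the required bound.
\end{proof}

Let $C\in|D|$ be smooth and $\theta=L|_C$. Let $G$ be the monodromy group of the
smooth members of $|D|$, acting on $H_1(C,\FF_2)$, and let $\Delta$ be the set of
vanishing cycles modulo $2$. We recall the following facts of Lefschetz theory
\cite{La}. The set $\Delta$ is a single $G$-orbit, and $G$ is generated by the
transvections $T_\delta(x)=x+\langle x,\delta\rangle\delta$, $\delta\in\Delta$.
The map $H_1(C,\ZZ)\to H_1(X,\ZZ)$ is onto, and its kernel is generated by the
integral vanishing cycles. We identify $\Pic(C)[2]$ with $H^1(C,\FF_2)$.

We also need a theorem of Janssen \cite{J}; see also \cite{SSVZ}. Let $W$ be a
finite-dimensional $\FF_2$-vector space with a quadratic form $Q$ and associated
alternating form $\langle\ ,\ \rangle$. Let $\Delta\subset\{Q=1\}$ span $W$ and
form a single orbit under the group generated by the $T_\delta$,
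$\delta\in\Delta$. If $\Delta$ contains six elements with intersection diagram
$E_6$, then $\Delta$ consists of all the vectors $v$ outside the radical of
$\langle\ ,\ \rangle$ for which $Q(v)=1$.

\begin{lemma}\label{eighth}
Let $\eta\in\Pic(C)[2]$ be a class that is not the restriction of an element of
$\Pic(X)[2]$. Then $\eta(\delta)=1$ for at least $\frac18$ of the elements
$\delta\in\Delta$.
\end{lemma}

\begin{proof}
For $a\gg0$ the system $|D|$ separates $4$-jets at a given point. By Bertini's
theorem it has a member whose only singularity is of type $E_6$, and it induces
a versal deformation of this singularity. So $\Delta$ contains a configuration
$E_6$. In particular, the elements of $\Delta$ are non-zero, and the intersection
form has rank at least $6$ on their span $W$.

Let $Q$ be the quadratic form attached to $\theta$ in \cite{M}. It is
$G$-invariant, because $\theta$ is defined on the whole family. From
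$Q(T_\delta x)=Q(x)+\langle x,\delta\rangle(Q(\delta)+1)$, we get $Q=1$ on
$\Delta$. So Janssen's theorem applies.

The linear form $\eta$ is non-zero on $W$, for otherwise it would factor through
$H_1(X,\ZZ)$. The sums of $(-1)^{Q}$ and of $(-1)^{Q+\eta}$ over $W$ have
absolute value at most $|W|/8$, by the bound on the rank. Hence
$$
\#\{v\in W\mid Q(v)=\eta(v)=1\}
=\tfrac14\sum_{v\in W}\big(1-(-1)^{Q(v)}\big)\big(1-(-1)^{\eta(v)}\big)
\geq\tfrac3{16}|W|.
$$
The radical has at most $|W|/64$ elements. So at least
$\frac{11}{64}|W|>\frac18|\Delta|$ of these vectors belong to $\Delta$.
\end{proof}

\begin{proposition}\label{unique}
Let $a\gg0$ and let $C\in|D|$ be general. Then every theta-characteristic of $C$
with at least $r+1$ sections is of the form $(L+\tau)|_C$ with
$\tau\in\Pic(X)[2]$.
\end{proposition}

\begin{proof}
The theta-characteristics of the smooth members of $|D|$ form a finite \'etale
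cover of an open subset of $|D|$. Those of the form $(L+\tau)|_C$ make up a union
of connected components. Let $T$ be any other component. It suffices to show that
the generic, that is minimal, value $h$ of $h^0$ on $T$ is at most $r$.

{\em The degenerate curve.} Fix $b$ such that $bA-K$ is very ample. Let
$C_0\in|D|$ be the union of one general member of $|bA-K|$ and $2a-b$ general
members of $|A|$. It is a stable curve with $m=O(a)$ smooth components and
$\nu\leq g+m$ nodes. It satisfies the hypotheses of Lemma \ref{nodal} on the
components, with $c$ independent of $a$.

Take a small general disc in $|D|$ centered at $C_0$, and a smooth member $C$ of
this disc. Each node of $C_0$ defines a smooth branch of the discriminant of
$|D|$. So the corresponding cycles $\delta_1,\dots,\delta_\nu$ on $C$ belong to
$\Delta$. The fiber of $T$ over $C$ consists of the bundles $\theta\otimes\eta$,
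with $\eta$ running over one $G$-orbit. Since $G$ is transitive on $\Delta$,
Lemma \ref{eighth} shows that, for each $i$, at least $\frac18$ of these $\eta$
satisfy $\eta(\delta_i)=1$. Thus we can choose $\eta$ in the orbit so that
\begin{equation}\label{few}
\#\{i\mid\eta(\delta_i)=0\}\leq\tfrac78\nu.
\end{equation}

{\em The limit.} We use Cornalba's compactification \cite{C}. After a base
change, $\theta\otimes\eta$ specializes along the disc to a line bundle
$\theta_0$ on a curve $Y$. This curve is obtained from $C_0$ by inserting a
$\PP^1$ at some of the nodes. The bundle $\theta_0$ has degree $1$ on the
inserted lines, and its restriction to the partial normalization $Z\subset Y$ of
$C_0$ at these nodes is a square root of $\omega_Z$. Moreover, the base of the
universal deformation of $(Y,\theta_0)$ is obtained from that of $C_0$ by
extracting square roots of the smoothing parameters of these nodes only.

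Consequently, if the $i$-th node is still a node of $Z$, then $T_{\delta_i}$
fixes $\theta\otimes\eta$. It also fixes $\theta$, so it fixes $\eta$, which
means that $\eta(\delta_i)=0$. By (\ref{few}), $Z$ has at most $\frac78\nu$
nodes.

A section of $\theta_0$ is determined by its restriction to $Z$. By
semicontinuity and Lemma \ref{nodal},
$$
h\leq h^0(Z,\theta_0|_Z)\leq\tfrac7{32}g+O(a^{3/2}).
$$
By (\ref{sizes}), this is less than $r+1$ for $a\gg0$, uniformly in $T$.
\end{proof}

\begin{corollary}\label{germ}
Assume that $A+\tau$ is very ample for all $\tau\in\Pic(X)[2]$. Let $a\gg0$ be
odd and let $C\in|D|$ be general. Then:

(i) the germ of the stack $\MMM_g^r$ at $C$ coincides with the germ $B_\theta$ of
$\SSS_g^r$ at $(C,L|_C)$;

(ii) if $\Aut(X)$ is finite, then $\Aut(C)$ is trivial.
\end{corollary}

\begin{proof}
(i) We have $L+\tau=a(A+\tau)$. By Lemma \ref{exist}, these finitely many line
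bundles all give admissible embeddings, with the same invariants and the same
system $|D|$. By Proposition \ref{unique} and Lemma \ref{curve}, the germ of
$\MMM_g^r$ is the union of the germs $B_{(L+\tau)|_C}$.

By Theorem \ref{open}, an infinitesimal deformation of $C$ belongs to
$B_{(L+\tau)|_C}$ if and only if it can be realized as a divisor of class
$2{\mathcal L}-K_\XXX$ on a deformation $(\XXX,{\mathcal L})$ of $(X,L+\tau)$.
Now $\tau$ extends to a line bundle of order dividing $2$ on every deformation of
$X$. So this condition does not depend on $\tau$, and all the germs are equal.

(ii) Let $\sigma\in\Aut(C)$. By Proposition \ref{unique},
$\sigma^*(L|_C)\simeq(L+\tau)|_C$ for some $\tau$. Hence $\sigma$ is induced by a
projective transformation between the images of $C$ in the embeddings of $X$ by
$L+\tau$ and by $L$. By Proposition \ref{inj}, this transformation carries one
image of $X$ onto the other. So $\sigma$ extends to $X$. As $D$ is very ample, a
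non-trivial automorphism of $X$ does not preserve a general member of $|D|$.
\end{proof}

\section{Murphy's law}

Following \cite{V}, consider the equivalence relation on pointed schemes generated
by smooth morphisms, and call its classes {\em singularity types}. The type of a
point of an algebraic stack is read on a smooth atlas. A collection of spaces
satisfies {\em Murphy's law over $\ZZ$} if every singularity type of finite type
over $\ZZ$ occurs on one of them. A collection of complex spaces satisfies
{\em Murphy's law} if the same holds for the types $(Y_\CC,y)$, where $Y$ is of
finite type over $\QQ$ and $y\in Y(\CC)$.

Let $\GGG$ be the stack of smooth projective surfaces $X_0$ with very ample
canonical bundle $K_0$ and $H^1(\OOO_{X_0})=0$. Vakil's theorem, in the form that
we need, says that {\em $\GGG$ satisfies Murphy's law over $\ZZ$, and $\GGG_\CC$
satisfies Murphy's law}. See \cite{V}, Theorem 1.1 (M2), and Section 4 there for
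the regularity of the surfaces.

In order to reach both parities, we blow up a point. Let $\GGG_1\to\GGG$ be the
universal surface. For $(X_0,x)\in\GGG_1$, let $\pi:X\to X_0$ be the blow-up of
$x$, with exceptional curve $E$. Put
$$
A=b\,\pi^*K_0-E,\qquad L=aA.
$$
The system $|\pi^*K_0-E|$ defines the projection from $x$, whose graph is $X$.
Hence $A$ is very ample for $b\geq2$.

\begin{lemma}\label{blowup}
Suppose that $L$ gives an admissible embedding of $X$. Then
$(X_0,x)\mapsto(X,L)$ defines a smooth morphism from a neighborhood of $(X_0,x)$
in $\GGG_1$ to $\PPP$.
\end{lemma}

\begin{proof}
The construction works in families, and admissibility is open. From the exact
triple
$$
0\longrightarrow T_X\longrightarrow\pi^*T_{X_0}\longrightarrow\OOO_E(1)
\longrightarrow0
$$
we get $\pi_*T_X=\III_x\otimes T_{X_0}$ and $R^1\pi_*T_X=0$. So blowing up
induces isomorphisms $H^i(\III_x\otimes T_{X_0})\simeq H^i(T_X)$ for all $i$. For
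$i=0,1,2$ these are the spaces of infinitesimal automorphisms, deformations and
obstructions of $(X_0,x)$ and of $X$. Hence the two deformation problems are
equivalent. The bundle $L$ extends to every such deformation, and the extension
is unique because $H^1(\OOO_X)=0$. This verifies the infinitesimal criterion of
smoothness.
\end{proof}

\begin{theorem}\label{murphy}
Let $g$ vary, and let $r$ run over the integers of a given parity.

(i) The stacks $\SSS_g^r$ satisfy Murphy's law over $\ZZ$. So do the Hilbert
schemes of $\PP^r$ at points representing smooth projectively normal
half-canonical curves.

(ii) The loci $\MMM_g^r\subset\MMM_g$ of complex curves satisfy Murphy's law, at
points representing curves without automorphisms.
\end{theorem}

\begin{proof}
Choose $X_0\in\GGG$ at which $\GGG$ has the given singularity type, and a point
$x\in X_0$. Take $b$ large and divisible by $4$, and then $a$ large and odd. By
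Lemma \ref{exist}, $L$ gives an admissible embedding of $X$. By Riemann--Roch,
$$
r+1=\chi(\OOO_X)+\tfrac12ab(ab-1)K_0\cdot K_0-\tfrac12a(a+1).
$$
The middle term is even. The last one is odd for $a\equiv1$ and even for
$a\equiv3\bmod4$. So we can give $r$ either parity.

(i) Choose a smooth $C\in|D|$. Near the points under consideration, all the
arrows in the diagram
$$
\GGG\longleftarrow\GGG_1\longrightarrow\PPP\longleftarrow\VVV
\longrightarrow\SSS_g^r
$$
are smooth, by Lemma \ref{blowup} and Theorem \ref{open}. The same is true of
$\PPP\leftarrow H\leftarrow F\to\Hilb(\PP^r_\ZZ)$. Hence the singularity type is
the same in all these spaces.

(ii) The finite group $\Pic(X)[2]$ is pulled back from $X_0$. Choose $b$ so large
that $(b-1)K_0+\tau$ is very ample for all its elements $\tau$. Then all the
$A+\tau$ are very ample. The group $\Aut(X)$ is finite, since $X$ is of general
type. Now take $C$ general in the proof of (i) and apply Corollary \ref{germ}.
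\end{proof}

Passing to reduced structures, we see that every reduced singularity defined over
$\QQ$ occurs on one of the varieties $(\MMM_g^r)_{\rm red}$. This statement does
not depend on any convention about scheme structures. We close with three
concrete consequences.

\begin{corollary}
The following assertions hold:

(i) For every $n\geq1$, some $\SSS_g^r$ over $\CC$ and some $\MMM_g^r$ have an
irreducible component of multiplicity $n$.

(ii) For every prime $p$ and every $n\geq1$, there is a smooth curve over
$\overline\FF_p$ with a theta-characteristic which lifts, together with all its
sections, to the ring of Witt vectors of length $n$, but not to that of length
$n+1$. On every lifting to characteristic $0$ it has fewer sections.

(iii) Some $\MMM_g^r$ have an irreducible component that dominates a
$19$-dimensional variety of general type, and so is not rationally connected.
\end{corollary}

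\begin{proof}
For (i), apply Theorem \ref{murphy} to $\Spec\QQ[t]/(t^n)$. For (ii), apply it to
$\Spec\ZZ/p^n$. This gives a non-empty open substack of $\SSS_g^r$ which is
smooth over $\ZZ/p^n$, and any of its $\overline\FF_p$-points will do.

For (iii), let $(X,A)$ be a general primitively polarized K3 surface of degree
$2d$ with $d>61$. The moduli space of such surfaces is of general type
\cite{GHS}. Take $L=aA$ with $a\gg0$ odd, so that $r=a^2d+1$ and $g=4r-3$. The
pairs $(X,L)$ and $(X,A)$ determine each other and have the same deformations. By
Theorem \ref{open} and Corollary \ref{germ}, the smooth curves in the systems
$|2L|$ are dense in a component of $\MMM_g^r$. As $\Pic(X)[2]=0$, a general curve
of this component determines $\theta$ by Proposition \ref{unique} and
semicontinuity. It then determines $(X,L)$ by Proposition \ref{inj}. This gives
the required dominant rational map.
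\end{proof}

\begin{thebibliography}{SSVZ}

\bibitem[B]{B} L. Benzo, {\em Components of moduli spaces of spin curves with the
expected codimension}, Math. Ann. {\bf 363} (2015), 385--392.

\bibitem[CLM]{CLM} C. Ciliberto, A. F. Lopez, R. Miranda, {\em Classification of
varieties with canonical curve section via Gaussian maps on canonical curves},
Amer. J. Math. {\bf 120} (1998), 1--21.

\bibitem[C]{C} M. Cornalba, {\em Moduli of curves and theta-characteristics}, in:
Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[FP]{FP} B. Fantechi, R. Pardini, {\em On the Hilbert scheme of curves in
higher-dimensional projective space}, Manuscripta Math. {\bf 90} (1996), 1--15.

\bibitem[F]{F} G. Farkas, {\em Gaussian maps, Gieseker--Petri loci and large
theta-characteristics}, J. reine angew. Math. {\bf 581} (2005), 151--173.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, {\em The Kodaira
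dimension of the moduli of K3 surfaces}, Invent. Math. {\bf 169} (2007),
519--567.

\bibitem[H]{H} J. Harris, {\em Theta-characteristics on algebraic curves}, Trans.
Amer. Math. Soc. {\bf 271} (1982), 611--638.

\bibitem[J]{J} W. A. M. Janssen, {\em Skew-symmetric vanishing lattices and their
monodromy groups}, Math. Ann. {\bf 266} (1983), 115--133.

\bibitem[La]{La} K. Lamotke, {\em The topology of complex projective varieties
after S. Lefschetz}, Topology {\bf 20} (1981), 15--51.

\bibitem[M]{M} D. Mumford, {\em Theta characteristics of an algebraic curve},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 181--192.

\bibitem[N]{N} D. S. Nagaraj, {\em On the moduli of curves with
theta-characteristics}, Compositio Math. {\bf 75} (1990), 287--297.

\bibitem[SSVZ]{SSVZ} B. Shapiro, M. Shapiro, A. Vainshtein, A. Zelevinsky,
{\em Simply-laced Coxeter groups and groups generated by symplectic
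transvections}, Michigan Math. J. {\bf 48} (2000), 531--551.

\bibitem[T]{T} M. Teixidor i Bigas, {\em Half-canonical series on algebraic
curves}, Trans. Amer. Math. Soc. {\bf 302} (1987), 99--115.

\bibitem[V]{V} R. Vakil, {\em Murphy's law in algebraic geometry: badly-behaved
deformation spaces}, Invent. Math. {\bf 164} (2006), 569--590;
arXiv:math/0411469.

\end{thebibliography}

\end{document}
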